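\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\tc}{\mathfrak{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{R}^3}
\newcommand{\su}{\subseteq}
\newcommand{\oz}{\overline{z}}
\newcommand{\pa}{\partial}

\begin{document}

\title[Higher Order Invariants: A Short Proof]
{A Short Proof of the Classification of \\ Higher Order Invariants of Immersed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nowik's theorem, which determines the finite order
invariants of immersions of a closed orientable surface in $\E$, for every
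Abelian coefficient group, and expresses them as functions of the
universal order one invariant.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

Nowik introduced finite order invariants of immersed surfaces in $\E$ in
\cite{N1}, and determined those of order one. In \cite{N2} he determined those of
all orders. His proof realizes the invariants by means of a module of formal
power series with adjoined fractions of monomials. To show that there are no
others, it develops the theory again for a two-parameter family of spaces of
singular immersions carrying ordered, co-oriented singular points.
The same proof is invoked for non-orientable surfaces in \cite{N3}.

The proof given here needs neither construction. It assumes only foundational
results of \cite{N1}, all of which are also assumed in \cite{N2}. Its main point
is one identity, Lemma \ref{double}: repeating a singular point that has no
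preferred side has the same effect as multiplying the invariant by $2$.
The restrictions on higher order invariants follow from this identity by an
induction in which the coefficient group $\G$ is replaced by $2\G$.

The identity comes from a loop of immersions constructed in \cite{N1}. There
the loop is applied to an invariant of order $n$ and an immersion with $n$
singular points; we use it with $n-1$ singular points. (That there are
extra restrictions when $\G=\Z/2$ was already shown in the last section of
\cite{N1}.) Our realization formula is a Newton expansion, and is in essence
a direct way of writing the coefficients of the power series of \cite{N2}.
The idea of subtracting an invariant already realized, when proving the
restrictions, is also from \cite{N2}. Binomial expansions, and the fact that
doubling lowers degree over $\Z/2$, are standard in the theory of polynomial maps
of Abelian groups; see \cite{S} and \cite[Section 1]{TZ}.

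Section \ref{bac} lists what we take from \cite{N1}, and
Section \ref{sta} states the theorem. Section \ref{sup} constructs the
invariants, and Section \ref{sub} shows that there are no others.

\section{Background}\label{bac}

Fix a closed connected oriented surface $F$ and a regular homotopy class $\A$ of
immersions $F\to\E$. A \emph{CE} of an immersion is a self intersection point
of local codimension one. It has one of the twelve types
$$E^0,\ E^1,\ E^2,\ H^1,\ H^2,\ T^0,\ T^1,\ T^2,\ T^3,\ Q^2,\ Q^3,\ Q^4,$$
and it has an integer degree, which is not affected by small deformations of the
immersion away from the point. If the CE of $i$ at $p$ has type $R^a$ and degree
$m$, its \emph{symbol} is $C_p(i)=R^a_m$. Let $\C_1$ be the set of all symbols, and
$\C_n$ the set of unordered $n$-tuples of symbols, which we write as commutative
monomials of degree $n$. Let $I_n\su\A$ consist of the immersions that have exactly
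$n$ CEs and are otherwise stable. For $i\in I_n$ put $C(i)=\prod_p C_p(i)$.
Every element of $\C_n$ is of this form \cite[Section 3]{N1}.

A CE can be resolved in two ways, and a \emph{co-orientation} declares one of them
positive. Each type except $H^1$ and $Q^2$ carries a permanent co-orientation,
fixed in \cite{N1}. A \emph{temporary co-orientation} $\tc$ of $i\in I_n$ assigns a
co-orientation to each of its CEs. We call $\tc$ \emph{standard} if it uses the
permanent co-orientation wherever there is one. For a set $A$ of CEs of $i$, let
$i_{\tc,A}\in I_0$ be the result of resolving the CEs in $A$ positively and the
others negatively.

An \emph{invariant} with values in an Abelian group $\G$ is a locally constant
function $f:I_0\to\G$. For $i\in I_n$ set
$$f^\tc(i)=\sum_A(-1)^{n-|A|}f(i_{\tc,A}).$$
Reversing $\tc$ at one CE changes the sign of this sum. The invariants for which
it vanishes on all of $I_{n+1}$ are those \emph{of order at most $n$}. They form
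a group $V_n=V_n(\G)$, and $V_0$ consists of the constants.

Let $\Delta_n=\Delta_n(\G)$ be the group of functions $g:\C_n\to\G$ such that, for
each $z\in\C_{n-1}$ and $m\in\Z$, the values of the function $c\mapsto g(zc)$ on
$\C_1$ satisfy the relations
\begin{gather*}
E^2_m=-E^0_m=H^2_m,\qquad E^1_m=H^1_m,\qquad T^0_m=T^3_m,\qquad T^1_m=T^2_m,\\
2H^1_m=2Q^2_m=0,\qquad H^1_m=H^1_{m-1},\qquad Q^2_m=Q^2_{m-1},\\
H^2_m-H^2_{m-1}=T^3_m-T^2_m,\\
Q^4_m-Q^3_m=T^3_m-T^3_{m-1},\qquad Q^3_m-Q^2_m=T^2_m-T^2_{m-1}.
\end{gather*}

\begin{fact}[{\cite[Sections 3 and 4]{N1}}]\label{symb}
For $n\geq1$ and $f\in V_n$ there is a function $u_n(f)\in\Delta_n$ such that
$f^\tc(i)=u_n(f)(C(i))$ for all $i\in I_n$ and all standard $\tc$.
The homomorphism $u_n:V_n\to\Delta_n$ has kernel $V_{n-1}$, and so induces an
injection $u:V_n/V_{n-1}\to\Delta_n$.
\end{fact}

Write $h=H^1_0$ and $q=Q^2_0$, and let
$$X=\{T^2_m,T^3_m: m\in\Z\}\cup\{H^2_0\},\qquad Y=X\cup\{h,q\}.$$
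Let $\G_U$ be the Abelian group with generators $e_y$ ($y\in Y$) and relations
$2e_h=2e_q=0$.

\begin{fact}[{\cite[Section 5]{N1}}]\label{one}
There is $g^U_1\in\Delta_1(\G_U)$, with $g^U_1(y)=e_y$ for $y\in Y$, such that every
element of $\Delta_1(\G)$ equals $\phi\circ g^U_1$ for some homomorphism
$\phi:\G_U\to\G$. There is an invariant $f^U_1\in V_1(\G_U)$ with $u_1(f^U_1)=g^U_1$.
\end{fact}

Let $Y_n\su\C_n$ be the set of monomials all of whose factors lie in $Y$.
Applying Fact \ref{one} to one factor at a time shows that \emph{an element of
$\Delta_n$ is determined by its restriction to $Y_n$}. Call a monomial
\emph{one-sided} if it is divisible by $h$ or by $q$. By the relations above, every
$g\in\Delta_n$ satisfies
\begin{equation}\label{tors}
2g(z)=0\quad\text{whenever $z$ is one-sided.}
\end{equation}

The last fact we need is the one used in \cite{N1} to prove \eqref{tors} for
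$g=u_n(f)$.

\begin{fact}[{\cite[proof of Proposition 3.5]{N1}}]\label{loop}
Let $i\in I_k$ have a CE $p$ of type $H^1$ or $Q^2$. There is a regular homotopy
$i_t$, $0\leq t\leq1$, with $i_0=i_1=i$, along which the $k$ CEs of $i$ persist and
keep their symbols. Each returns to itself, $p$ with its co-orientation
reversed and the others with their co-orientations preserved.
The homotopy lies in $I_k$ except at finitely many times, at each of which it
passes transversely through one additional CE.
\end{fact}

\section{Statement of Classification}\label{sta}

For $z\in Y_n$ let $z_y$ be the exponent of $y$ in $z$. Let $\oz$ be the monomial
obtained from $z$ by replacing $z_h$ with $\min(z_h,1)$ and $z_q$ with $\min(z_q,1)$,
and put
$$r(z)=n-\deg\oz=\max(0,z_h-1)+\max(0,z_q-1).$$

\begin{dfn}\label{En}
$E_n=E_n(\G)$ is the group of all $g\in\Delta_n(\G)$ such that:
\begin{enumerate}
\item[(E1)] if $n\geq3$, then $g(h^2qw)=g(hq^2w)$ for all $w\in Y_{n-3}$;
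\item[(E2)] $g(z)\in2^{r(z)}\G$ for all $z\in Y_n$.
\end{enumerate}
\end{dfn}

\begin{thm}[Nowik \cite{N2}]\label{main}
For every $F$, $\A$, $\G$ and $n\geq1$, the injection $u:V_n/V_{n-1}\to\Delta_n$ has
image $E_n$. Each $g\in E_n$ equals $u_n(s\circ f^U_1)$ for some function
$s:\G_U\to\G$ with $s\circ f^U_1\in V_n$. Every invariant of finite order is a
function of $f^U_1$.
\end{thm}

Note that when $g\neq0$ the order of $s\circ f^U_1$ is exactly $n$, by Fact \ref{symb}.

\section{Proof that $u(V_n)\supseteq E_n$}\label{sup}

Since elements of $\Delta_n$ are determined on $Y_n$, this inclusion and the second
assertion of the theorem follow from the next proposition.

\begin{prop}\label{real}
Let $g:Y_n\to\G$ satisfy \eqref{tors}, {\rm(E1)} and {\rm(E2)}. Then there is a
function $s:\G_U\to\G$ such that $s\circ f^U_1\in V_n$ and
$u_n(s\circ f^U_1)$ restricts to $g$ on $Y_n$.
\end{prop}

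\begin{proof}
Let $W=\{\oz:z\in Y_n\}$. Two elements of $Y_n$ with the same $\oz$ are related by a
sequence of exchanges $h^2q\leftrightarrow hq^2$, so by (E1) the value $g(z)$
depends only on $\oz$. By (E2) we may therefore choose $\gamma_w\in\G$, for
$w\in W$, so that $g(z)=2^{r(z)}\gamma_{\oz}$ for all $z\in Y_n$.
Then \eqref{tors} says that
\begin{equation}\label{kill}
2^{\,n-\deg w+1}\gamma_w=0\quad\text{whenever $w\in W$ is one-sided.}
\end{equation}
Write $x\in\G_U$ as $\sum_y x_ye_y$, with all $x_y\in\Z$ and $x_h,x_q\in\{0,1\}$, and define
$$s(x)=\sum_{w\in W}P_w(x)\,\gamma_w,\qquad\text{where}\quad
P_w(x)=\prod_{y\in Y}\binom{x_y}{w_y}\in\Z.$$
The sum is finite for each $x$, because $\deg w\leq n$ and $P_w(x)=0$ unless
$x_y\neq0$ for every factor $y$ of $w$.

For $v\in\G_U$ and a function $\sigma$ on $\G_U$, let
$\pa_v\sigma(x)=\sigma(x+v)-\sigma(x)$. These operators commute. For a monomial
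$z$ in $Y$ let $D_z=\prod_y\pa_{e_y}^{z_y}$. We claim that
\begin{equation}\label{const}
D_zs\ \text{ is the constant function }g(z),\quad\text{for every }z\in Y_n.
\end{equation}
For $y\in X$ we have $D_y\binom{x_y}{k}=\binom{x_y}{k-1}$ when $k\geq1$. For
$y\in\{h,q\}$ we have $D_yx_y=(-1)^{x_y}$, and also $D_y^2=-2D_y$ since $2e_y=0$.
Thus $D_z=(-2)^{r(z)}D_{\oz}$. Moreover $D_{\oz}P_w$ is $0$ if $\oz$ does not divide
$w$, and is $\pm P_{w/\oz}$ if it does. Hence
$$D_zs(x)=\pm\,2^{r(z)}\sum_{w\in W,\ \oz\,\mid\,w}P_{w/\oz}(x)\,\gamma_w,$$
where the sign is $+$ unless $z$ is one-sided. If $w$ is a proper multiple of
$\oz$, then $r(z)\geq n-\deg w+1\geq1$. So $z$ is one-sided, hence so is $w$, and
$2^{r(z)}\gamma_w=0$ by \eqref{kill}. Only $w=\oz$ remains, and it gives $\pm g(z)$.
This equals $g(z)$ by \eqref{tors}, which proves \eqref{const}.

By \eqref{const}, $\pa_{v_1}\cdots\pa_{v_{n+1}}s=0$ whenever all the $v_j$ are
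generators $e_y$. The periods of a function on $\G_U$ form a subgroup, so we may
replace these generators, one at a time, by arbitrary elements of $\G_U$.

Now let $f=s\circ f^U_1$. Let $i\in I_k$ have CEs $p_1,\dots,p_k$, let $\tc$ be
standard, and put $v_j=g^U_1(C_{p_j}(i))$. Since $u_1(f^U_1)=g^U_1$, we have
$f^U_1(i_{\tc,A})=f^U_1(i_{\tc,\varnothing})+\sum_{p_j\in A}v_j$, and therefore
$$f^\tc(i)=(\pa_{v_1}\cdots\pa_{v_k}s)\big(f^U_1(i_{\tc,\varnothing})\big).$$
For $k=n+1$ this vanishes, so $f\in V_n$. For $k=n$ and $C(i)=z\in Y_n$ it equals
$g(z)$, by \eqref{const}.
\end{proof}

\section{Proof that $u(V_n)\su E_n$}\label{sub}

The following lemma is the geometric counterpart of the relation $D_y^2=-2D_y$.

\begin{lemma}\label{double}
Let $n\geq2$ and $f\in V_n$. Let $i\in I_{n-1}$, and suppose that $z=C(i)$ is divisible
by $y\in\{h,q\}$. Then for any temporary co-orientation $\tc$ of $i$,
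$$u_n(f)(zy)=2f^\tc(i).$$
\end{lemma}

\begin{proof}
Put $g=u_n(f)$. Since $z$ is one-sided, $g(zc)=-g(zc)$ for all $c\in\C_1$, so the signs
of such terms may be ignored. Let $p$ be a CE of $i$ with symbol $y$. Take the
loop $i_t$ of Fact \ref{loop} and carry $\tc$ along it, obtaining $\tc_t$. Then
$\tc_1$ is $\tc$ reversed at $p$. Let the additional CEs occur at times
$t_1,\dots,t_N$, with symbols $c_1,\dots,c_N$. We follow two quantities around the
loop, both locally constant away from these times.

The first is $f^{\tc_t}(i_t)$. It starts at $f^\tc(i)$ and ends at $-f^\tc(i)$. Its jump
at $t_j$ is, up to sign, the alternating sum of $f$ over all resolutions of
$i_{t_j}\in I_n$, which is $g(zc_j)$. Hence
\begin{equation}\label{first}
2f^\tc(i)=\sum_jg(zc_j).
\end{equation}

The second is $f^U_1\big((i_t)_{\tc_t,\varnothing}\big)$. It starts at
$f^U_1(i_{\tc,\varnothing})$ and ends at $f^U_1(i_{\tc,\{p\}})$, so its total change is
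$g^U_1(y)$. Its jump at $t_j$ is $\pm g^U_1(c_j)$, because resolving the $n-1$ persistent
CEs of $i_{t_j}$ leaves a single CE, with symbol $c_j$. Hence
\begin{equation}\label{second}
g^U_1(y)=\sum_j\pm g^U_1(c_j).
\end{equation}

The function $c\mapsto g(zc)$ lies in $\Delta_1(\G)$, so it equals $\phi\circ g^U_1$ for a
homomorphism $\phi$. Applying $\phi$ to \eqref{second} gives $g(zy)=\sum_jg(zc_j)$,
which is $2f^\tc(i)$ by \eqref{first}.
\end{proof}

We prove that $u_n(V_n(\G))\su E_n(\G)$ by induction on $n$, for all groups $\G$ at
once. For $n=1$ there is nothing to prove, since $E_1=\Delta_1$. Let $n\geq2$, let
$f\in V_n(\G)$, and put $g=u_n(f)$.

\smallskip
\emph{Proof of} (E1). Given $w\in Y_{n-3}$, choose $i\in I_{n-1}$ with $C(i)=hqw$.
Lemma \ref{double}, applied with $y=h$ and with $y=q$, gives
$$g(h^2qw)=2f^\tc(i)=g(hq^2w).$$

\emph{Proof of} (E2). The function on $Y_n$ which is $0$ on one-sided monomials and
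agrees with $g$ on the others trivially satisfies the hypotheses of
Proposition \ref{real}. Subtract from $f$ an invariant in $V_n$ realizing it, and call
the result $f_*$. On $Y_n$, the function $u_n(f_*)$ agrees with $g$ on one-sided
monomials and vanishes on the others. By \eqref{tors}, $u_n(2f_*)$ vanishes on $Y_n$,
hence everywhere. Thus $2f_*$ has order at most $n-1$. As it takes its values in the
subgroup $2\G$, the induction hypothesis gives
$$u_{n-1}(2f_*)\in E_{n-1}(2\G).$$

Condition (E2) is vacuous for monomials with $r=0$. Any other element of $Y_n$ can
be written as $zy$, where $y\in\{h,q\}$ divides $z$, and then $r(zy)=r(z)+1$. Choose
$i\in I_{n-1}$ with $C(i)=z$, and a standard $\tc$. By Lemma \ref{double},
$$g(zy)=u_n(f_*)(zy)=2f_*^\tc(i)=u_{n-1}(2f_*)(z)\in2^{r(z)}(2\G)=2^{r(zy)}\G.$$
This proves (E2) and completes the induction.

\smallskip
Finally, let $f\in V_n$ with $n\geq1$. We now know that $u_n(f)\in E_n$, so Section \ref{sup} provides
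a function $s$ with $f-s\circ f^U_1\in V_{n-1}$. Repeating this until we reach $V_0$,
which consists of constants, expresses $f$ as a function of $f^U_1$.
Theorem \ref{main} is proved. \qed

\begin{thebibliography}{TZ}

\bibitem[N1]{N1} T. Nowik, \emph{Order one invariants of immersions of surfaces into
3-space}, Math. Ann. \textbf{328} (2004), 261--283. Section and statement numbers
refer to arXiv:math/0103157.

\bibitem[N2]{N2} T. Nowik, \emph{Higher-order invariants of immersions of surfaces into
3-space}, Pacific J. Math. \textbf{223} (2006), 333--347; arXiv:math/0207087.

\bibitem[N3]{N3} T. Nowik, \emph{Immersions of non-orientable surfaces},
Topology Appl. \textbf{154} (2007), 1881--1893; arXiv:math/0310025.

\bibitem[S]{S} U. Schauz, \emph{Classification of polynomial mappings between
commutative groups}, arXiv:1212.5522.

\bibitem[TZ]{TZ} T. Tao and T. Ziegler, \emph{The inverse conjecture for the Gowers norm
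over finite fields in low characteristic}, Ann. Comb. \textbf{16} (2012), 121--188;
arXiv:1101.1469.

\end{thebibliography}

\end{document}
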